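# Sharp Bounds for Operational Quantum Self-Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christandl, Houghton-Larsen and Mančinska gave quantum self-testing an operational meaning through a relation between strategies called *local simulation*. They showed that it agrees with the conventional definition when there is no error and the canonical state has full rank.

We remove both restrictions. The two definitions agree precisely when each party has at most one measurement that is non-projective on the support of the state. Their errors then differ by at most a dimension-free factor, which is optimal up to a constant. We also show that self-testing according to local assisted simulation implies self-testing according to local simulation, which solves an open problem of the same authors.

Finally, we determine the operational robustness of the CHSH game exactly. A strategy whose winning probability is within $\delta$ of the optimum locally simulates the ideal strategy up to purified diamond distance $\sqrt{(4+7/\sqrt2)\,\delta}$. This bound is attained at every winning probability between the classical and quantum values.

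## 1 Introduction

### 1.1 History and Motivation

Some quantum correlations reveal the state and the measurements that produced them. This is *self-testing* [MY04]. In the conventional definition [MYS12], every strategy with the observed behaviour must be *reducible* to a canonical strategy by local isometries.

Christandl, Houghton-Larsen and Mančinska [CHM22] proposed to compare strategies by the side-information they can leak. Their key result is that the resulting relation, local simulation, coincides with reducibility when the canonical strategy is projective, pure-state and full-rank [CHM22, Theorems 4.8 and 4.9]. They suspected that the two relations separate once errors are allowed. They also asked whether a weaker, assisted notion of self-testing implies theirs, and what the optimal robustness of the CHSH game is in their sense.

The conventional definition has since been studied closely. Paddock, Slofstra, Zhao and Zhou [PSZZ24] characterised it through states on $C^*$-algebras. For projective strategies, their equivalence also assumes a full-rank model. Baptista et al. [BCK+25] showed how to lift purity, rank and projectivity assumptions on the unknown strategy, and found a behaviour that is a self-test among projective strategies but has no full-rank projective model. Thus the rank assumption excludes actual self-tests. Chen [Che26] obtained a further separation between definitions, and Chen and Zhao [CZ26] showed that an exact self-test need not be robust.

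For the CHSH game, square-root bounds for the state and measurements are known with non-optimised constants [MYS12, BP15, OS26]. For the state alone, Kaniewski [Kan16] proved a nearly optimal linear fidelity bound, and limits on improving it appear in [VSO+20]. Tight bounds are known for GHZ states of three or more parties [Kan16, KZ26] and, numerically, for a CHSH steering assemblage [CM26]. We know of no earlier tight bound for the complete CHSH strategy in unrestricted dimension.

### 1.2 Main Idea and Results

Local simulation differs from reducibility in that each party's isometry may depend on its input. We first show that this description remains exact in the presence of errors. We then determine when the dependence can be removed, and use it to full effect in the CHSH game. There are three main results.

- **Reducibility versus local simulation** (Theorems 3.2 and 3.3). Every projective pure-state strategy $\tilde S$ has an explicit condition number $\kappa\in[1,\infty]$. If $\kappa$ is finite, the errors in the two definitions obey
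$$d_{l.s.}(S,\tilde S)\le d_{red.}(S,\tilde S)\le 3\sqrt3\,\kappa\, d_{l.s.}(S,\tilde S).$$
Linear growth in $\kappa$ is necessary, and for $\kappa=\infty$ even the exact equivalence fails. The key result of [CHM22] is the full-rank, zero-error case.

- **Assisted and causal simulation** (Theorem 4.1). The same behaviours self-test according to local simulation and according to local assisted simulation. They are exactly the extremal behaviours that self-test according to causal simulation. This solves [CHM22, Open Problem 4.27].

- **The CHSH game** (Theorem 5.1). The least squared fidelity of local simulation at CHSH value $C\in[2,2\sqrt2]$ is exactly
$$1-\frac{8+7\sqrt2}{16}\,(2\sqrt2-C).$$
This answers the question in [CHM22, Section 6] about winning probabilities. We answer the companion question about nearby behaviours to leading order.

### 1.3 Outline of the Paper

Section 2 recalls the framework and puts local simulation in a computable form. Sections 3, 4 and 5 prove the three results in the order above. Section 6 lists what remains open.

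## 2 The Structure of Local Simulation

Section 2.1 collects the definitions and facts that we take from [CHM22]. Sections 2.2 and 2.3 describe exact and approximate local simulation. All Hilbert spaces are finite-dimensional, and identity operators are often suppressed.

### 2.1 Strategies and Modes of Simulation

Parties $\mathsf A$ and $\mathsf B$ receive inputs $a$ and $b$ from finite sets, and we write $x=(a,b)$. A *strategy* $S=(\varrho,E_{\mathsf A},E_{\mathsf B})$ consists of a state on $\mathcal H_{\mathsf A}\otimes\mathcal H_{\mathsf B}$ and ensembles of POVMs $E^a_{\mathsf A}$, $E^b_{\mathsf B}$. Its *behaviour* is
$$P^x(y)=\operatorname{tr}\big[\varrho\,E^a_{\mathsf A}(y_{\mathsf A})\otimes E^b_{\mathsf B}(y_{\mathsf B})\big].$$
We write $\psi\in\mathcal H_{\mathsf A}\otimes\mathcal H_{\mathsf B}\otimes\mathcal P$ for a purification of $\varrho$, and $\Pi$ in place of $E$ for projective measurements. A strategy is *full-rank* if both marginals of $\varrho$ are invertible. Its *cut-down* is the full-rank strategy obtained by compressing to the supports of the marginals.

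Regard each ensemble as a channel from the input register and $\mathcal H_{\mathsf P}$ to the output register, where $\mathsf P\in\{\mathsf A,\mathsf B\}$. Applying Stinespring dilations of these channels to $\psi$ gives the *Stinespring implementation* of $S$. It is an isometric channel with three environments $\mathcal E_{\mathsf A},\mathcal P,\mathcal E_{\mathsf B}$.

Suppose that a channel $\Gamma$ on the environments turns this implementation into that of $S'$. We write

- $S\ge_{l.s.}S'$ (*local simulation*) if $\Gamma=\Gamma_{\mathsf A}\otimes\Gamma_0\otimes\Gamma_{\mathsf B}$;
- $S\ge_{l.a.s.}S'$ (*local assisted simulation*) if these three channels may also share a state;
- $S\ge_{c.s.}S'$ (*causal simulation*) if $\Gamma$ consists of a channel $\Gamma_0:\mathcal P\to\mathcal K_{\mathsf A}\otimes\mathcal P'\otimes\mathcal K_{\mathsf B}$ followed by channels $\Gamma_{\mathsf P}:\mathcal E_{\mathsf P}\otimes\mathcal K_{\mathsf P}\to\mathcal E'_{\mathsf P}$.

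These are pre-orders, and each implies the next.

For projective $S$ and projective pure-state $\tilde S$, *reducibility* $S\ge_{red.}\tilde S$ means that there are isometries $W_{\mathsf P}:\mathcal H_{\mathsf P}\to\tilde{\mathcal H}_{\mathsf P}\otimes\mathcal R_{\mathsf P}$ and a unit vector $\eta\in\mathcal R_{\mathsf A}\otimes\mathcal R_{\mathsf B}\otimes\mathcal P$ with
$$(W_{\mathsf A}\otimes W_{\mathsf B})\,\Pi^x(y)\psi=\tilde\Pi^x(y)\tilde\psi\otimes\eta\quad\text{for all }x,y. \tag{1}$$
Here $\Pi^x(y)=\Pi^a_{\mathsf A}(y_{\mathsf A})\otimes\Pi^b_{\mathsf B}(y_{\mathsf B})$.

Let $\tilde S$ have behaviour $P$. Then $P$ *self-tests* $\tilde S$ according to reducibility (a.t.r.) if $S\ge_{red.}\tilde S$ for all projective $S$ with behaviour $P$. Self-testing a.t.l.s., a.t.l.a.s. and a.t.c.s. mean, respectively, that $S\ge_{l.s.}\tilde S$, $\tilde S\ge_{l.a.s.}S$ and $\tilde S\ge_{c.s.}S$ for all $S$ with behaviour $P$.

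We use the following facts from [CHM22].

- **(F1)** Every strategy is equivalent under local simulation to its cut-down, and shares a Stinespring implementation with a projective strategy (Example 4.5 and the proof of Proposition 4.13).
- **(F2)** The relation $\ge_{l.a.s.}$ is symmetric. For pure-state $S$, the relation $S\ge_{c.s.}S'$ implies $S\ge_{l.a.s.}S'$ (Theorem 4.23 and Remark 4.31).
- **(F3)** A behaviour that self-tests a strategy a.t.l.a.s. is extremal among quantum behaviours (Corollary 5.15).

### 2.2 Exact Simulation

**Lemma 2.1 (Normal Form).** *Let $S$ and $\tilde S$ be full-rank, with $\tilde S$ pure-state. Then $S\ge_{l.s.}\tilde S$ if and only if there are unitaries $U_{\mathsf P}:\mathcal H_{\mathsf P}\to\tilde{\mathcal H}_{\mathsf P}\otimes\mathcal R_{\mathsf P}$ and a unit vector $\eta$ such that*
$$(U_{\mathsf A}\otimes U_{\mathsf B})\psi=\tilde\psi\otimes\eta,\qquad U_{\mathsf P}E_{\mathsf P}U_{\mathsf P}^*=\tilde E_{\mathsf P}\otimes1 .$$

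*Proof.* If these identities hold, the environments simulate $\tilde S$ by discarding $\eta$.

Conversely, dilate each $\Gamma_{\mathsf P}$ isometrically with environment $\mathcal R_{\mathsf P}$, and keep $\mathcal P$. An isometric dilation of an isometric channel is that channel tensored with a pure state $\eta$. Fixing the inputs gives
$$(K^a_{\mathsf A}\otimes K^b_{\mathsf B})\psi=(\tilde K^a_{\mathsf A}\otimes\tilde K^b_{\mathsf B})\tilde\psi\otimes\eta .$$
Here $K^a_{\mathsf A}$ is an isometry with $K^{a*}_{\mathsf A}|y\rangle\langle y|K^a_{\mathsf A}=E^a_{\mathsf A}(y)$, and similarly for the other three.

Comparing supports on $\mathsf A$'s side gives $\operatorname{ran}K^a_{\mathsf A}=\operatorname{ran}\tilde K^a_{\mathsf A}\otimes\operatorname{supp}\eta_{\mathsf A}$, where $\eta_{\mathsf A}$ is the marginal of $\eta$. Shrink $\mathcal R_{\mathsf A}$ to this support. Then $U^a_{\mathsf A}=(\tilde K^a_{\mathsf A}\otimes1)^*K^a_{\mathsf A}$ is unitary and carries $E^a_{\mathsf A}$ to $\tilde E^a_{\mathsf A}\otimes1$.

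Doing the same for $\mathsf B$, we get $(U^a_{\mathsf A}\otimes U^b_{\mathsf B})\psi=\tilde\psi\otimes\eta$ for all $a,b$. Since $S$ is full-rank, the unitaries are independent of the inputs. ∎

### 2.3 Approximate Simulation

The fidelity $F$ of two channels is the least fidelity $\|\sqrt\rho\sqrt\sigma\|_1$ between their outputs, over all inputs with a reference system. The Bures distance is $\sqrt{2-2F}$ [KSW08], and the purified diamond distance is $P_\diamond=\sqrt{1-F^2}$ [Hou21].

For pure-state $\tilde S$, let $F(S,\tilde S)$ be the largest fidelity with the Stinespring implementation of $\tilde S$ that can be reached from that of $S$ by a channel $\Gamma_{\mathsf A}\otimes\operatorname{tr}_{\mathcal P}\otimes\Gamma_{\mathsf B}$. The maximum exists by compactness, and it equals $1$ exactly when $S\ge_{l.s.}\tilde S$. Put
$$d_{l.s.}(S,\tilde S)=\sqrt{2-2F(S,\tilde S)} .$$
By monotonicity of the fidelity, this is the least $\varepsilon$ for which $S$ locally $\varepsilon$-simulates $\tilde S$ in Bures distance, in the sense of [CHM22, Remark 4.18]. For $P_\diamond$ the least such $\varepsilon$ is $\sqrt{1-F(S,\tilde S)^2}$.

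Now let both strategies be projective. Define the isometries $J^a_{\mathsf A}=\sum_y\Pi^a_{\mathsf A}(y)\otimes|y\rangle$ and $J^x=J^a_{\mathsf A}\otimes J^b_{\mathsf B}$. The error in (1), summed in square over outcomes, is
$$d_{red.}(S,\tilde S)=\inf_{W_{\mathsf A},W_{\mathsf B},\eta}\ \max_x\big\|(W_{\mathsf A}\otimes W_{\mathsf B})J^x\psi-\tilde J^x\tilde\psi\otimes\eta\big\| .$$

Input-dependent isometries were used in [CHM22] to bound the simulation error on classical inputs. They in fact give the exact error on all inputs.

**Lemma 2.2 (Fidelity Formula).** *For isometries $W^a_{\mathsf A},W^b_{\mathsf B}$ from $\mathcal H_{\mathsf P}$ to $\tilde{\mathcal H}_{\mathsf P}\otimes\mathcal R_{\mathsf P}$, put $W^x=W^a_{\mathsf A}\otimes W^b_{\mathsf B}$ and*
$$r_x=\big(\langle\tilde\psi|\tilde J^{x*}\otimes1\big)W^xJ^x\psi\ \in\ \mathcal R_{\mathsf A}\otimes\mathcal R_{\mathsf B}\otimes\mathcal P .$$
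*With $\mu$ ranging over probability distributions and $\eta$ over unit vectors,*
$$F(S,\tilde S)=\max_W\min_\mu\Big\|\sum_x\mu_xr_x\Big\|, \tag{2}$$
$$d_{l.s.}(S,\tilde S)=\min_{W,\eta}\max_x\big\|W^xJ^x\psi-\tilde J^x\tilde\psi\otimes\eta\big\|. \tag{3}$$

*Proof.* Use the Stinespring isometries $|a\rangle\otimes h\mapsto|a\rangle\otimes J^a_{\mathsf A}h$, whose environment is the input register together with $\mathcal H_{\mathsf A}$. Let $V_{\mathsf P}$ dilate $\Gamma_{\mathsf P}$. Define $r_{x'x}$ like $r_x$, but with $\tilde J^{x'}$ in place of $\tilde J^x$ and $\langle x'|V_{\mathsf A}\otimes V_{\mathsf B}|x\rangle$ in place of $W^x$. On a purification of an input state $\sigma$ the target output is pure, so the fidelity is $\|\sum_{x,x'}\sigma_{xx'}r_{x'x}\|$.

Choosing $V_{\mathsf A}=\sum_a|a\rangle\langle a|\otimes W^a_{\mathsf A}$, and likewise for $\mathsf B$, removes the off-diagonal terms. This proves "$\ge$" in (2).

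For "$\le$", take optimal $V_{\mathsf P}$ and restrict to diagonal $\sigma$. Only the contractions $\langle a|V_{\mathsf A}|a\rangle$ and $\langle b|V_{\mathsf B}|b\rangle$ then appear. Complete them to isometries whose additional components lie in new orthogonal summands of the $\mathcal R_{\mathsf P}$. The vectors $r_{xx}$ are the images of the new $r_x$ under one orthogonal projection, so $\|\sum\mu_xr_{xx}\|\le\|\sum\mu_xr_x\|$.

Finally, the minimax theorem gives
$$\min_\mu\Big\|\sum_x\mu_xr_x\Big\|=\max_{\|\eta\|\le1}\min_x\operatorname{Re}\langle\eta,r_x\rangle .$$
We can make $\eta$ a unit vector by adding a component in a further orthogonal summand. Expanding the norm in (3) finishes the proof. ∎

## 3 Reducibility versus Local Simulation

This section compares the two definitions for an arbitrary projective pure-state canonical strategy. We state the results in Section 3.1, prove them in Section 3.2, and show their limits by examples in Section 3.3.

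### 3.1 The Condition Number of a Strategy

**Definition 3.1 (Sharp Inputs and Condition Number).** Let $\tilde S$ be projective and pure-state. For an input $a$, let $\kappa(a)\in[1,\infty]$ be the least number such that
$$\sum_y\tilde\Pi^a_{\mathsf A}(y)\,\tilde\varrho_{\mathsf A}\,\tilde\Pi^a_{\mathsf A}(y)\le\kappa(a)^2\,\tilde\varrho_{\mathsf A},$$
with $\kappa(a)=\infty$ if there is none. Define $\kappa(b)$ likewise. An input is *sharp* if its value is finite.

Delete from each party one input of largest value. The *condition number* $\kappa$ of $\tilde S$ is the largest remaining value, or $1$ if no inputs remain.

An input is sharp exactly when its projections preserve the local support, that is, when its measurement is projective in the cut-down. So $\kappa<\infty$ means that each party has at most one unsharp input. For a full-rank strategy, $\kappa$ is at most the ratio of the largest and smallest Schmidt coefficients. In particular, $\kappa=1$ if the state is maximally entangled.

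**Theorem 3.2 (Comparison of Errors).** *Let $\tilde S$ be a projective pure-state strategy with condition number $\kappa$.*

*(a) If $\kappa<\infty$, then every projective strategy $S$ satisfies*
$$d_{l.s.}(S,\tilde S)\le d_{red.}(S,\tilde S)\le3\sqrt3\,\kappa\,d_{l.s.}(S,\tilde S),$$
*and $S\ge_{red.}\tilde S$ if and only if $S\ge_{l.s.}\tilde S$.*

*(b) If $\kappa=\infty$, then some projective pure-state strategy locally simulates $\tilde S$ but is not reducible to it.*

**Theorem 3.3 (Comparison of Self-Tests).** *Let $\tilde S$ be a projective pure-state strategy with behaviour $P$. Then $P$ self-tests $\tilde S$ a.t.r. if and only if $P$ self-tests $\tilde S$ a.t.l.s. and each party has at most one unsharp input.*

Together with (F1), the theorems show that every self-test a.t.r. has the same robustness in both definitions, up to the factor $3\sqrt3\,\kappa$.

### 3.2 Removing the Dependence on Inputs

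*Proof (of Theorem 3.2(a)).* The first inequality follows from (3).

Let $W^x$ and $\eta$ attain $\varepsilon=d_{l.s.}(S,\tilde S)\le\sqrt2$ in (3), and put $\tau=\tilde\psi\otimes\eta$. Consider the contractions
$$T^a_{\mathsf A}=\tilde J^{a*}_{\mathsf A}W^a_{\mathsf A}J^a_{\mathsf A}=\sum_y\tilde\Pi^a_{\mathsf A}(y)\,W^a_{\mathsf A}\,\Pi^a_{\mathsf A}(y),$$
the analogous $T^b_{\mathsf B}$, and $T^x=T^a_{\mathsf A}\otimes T^b_{\mathsf B}$. They intertwine the measurements, so $T^{x*}\tilde J^x=J^xT^{x*}$.

We have $\operatorname{Re}\langle\tau,T^x\psi\rangle\ge1-\varepsilon^2/2$. Two vectors of norm at most one with this overlap are $\varepsilon$-close, and each has norm at least $1-\varepsilon^2/2$. Hence
$$\|T^{x*}\tau-\psi\|\le\varepsilon,\qquad\|T^{a*}_{\mathsf A}\tau-T^b_{\mathsf B}\psi\|\le\varepsilon,\qquad1-\|T^{a*}_{\mathsf A}\tau\|^2\le\varepsilon^2. \tag{4}$$

Let $a_0,b_0$ be the deleted inputs, and put $T_{\mathsf A}=T^{a_0}_{\mathsf A}$, $T_{\mathsf B}=T^{b_0}_{\mathsf B}$ and $T=T_{\mathsf A}\otimes T_{\mathsf B}$. The middle estimate in (4) gives $\|(T_{\mathsf A}-T^a_{\mathsf A})^*\tau\|\le2\varepsilon$.

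Fix $x=(a,b)$ and write $u=\tilde J^x\tau$ and $v=J^x\psi$. If $a\ne a_0$, the marginal of $u$ on $\tilde{\mathcal H}_{\mathsf A}\otimes\mathcal R_{\mathsf A}$ is at most $\kappa^2$ times that of $\tau$. Therefore
$$\|(T_{\mathsf A}-T^a_{\mathsf A})^*u\|\le2\kappa\varepsilon,\qquad\langle u,(1-T_{\mathsf A}T_{\mathsf A}^*)u\rangle\le\kappa^2\varepsilon^2 .$$
Both estimates also hold for $a=a_0$. The first is then trivial, and the second holds because $T_{\mathsf A}T^*_{\mathsf A}$ commutes with $\tilde\Pi^{a_0}_{\mathsf A}$. The same estimates hold for $\mathsf B$.

Now use $T^{x*}u=J^xT^{x*}\tau$, and the inequality $1-XY\le(1-X)+(1-Y)$ for commuting positive contractions. We obtain
$$\|T^*u-v\|\le4\kappa\varepsilon+\varepsilon\le5\kappa\varepsilon,\qquad1-\|T^*u\|^2\le2\kappa^2\varepsilon^2 .$$

Complete $T_{\mathsf A}$ and $T_{\mathsf B}$ to isometries as in Lemma 2.2, and call their tensor product $W$. It does not depend on $x$, and
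$$\|Wv-u\|^2=2-2\operatorname{Re}\langle T^*u,v\rangle=\|T^*u-v\|^2+1-\|T^*u\|^2\le27\kappa^2\varepsilon^2 .$$
This proves the second inequality. For $\varepsilon=0$, the pair $W,\eta$ witnesses (1). ∎

*Proof (of Theorem 3.2(b)).* For a projective strategy, let $\mathcal L_a$ be the span of the spaces $\Pi^a_{\mathsf A}(y)\operatorname{supp}\varrho_{\mathsf A}$.

Suppose (1) holds. Summing over outcomes and comparing supports shows that $W_{\mathsf A}$ maps $\operatorname{supp}\varrho_{\mathsf A}$ onto $\operatorname{supp}\tilde\varrho_{\mathsf A}\otimes\operatorname{supp}\eta_{\mathsf A}$, and $\mathcal L_a$ onto $\tilde{\mathcal L}_a\otimes\operatorname{supp}\eta_{\mathsf A}$. So reducibility preserves
$$\dim(\mathcal L_a+\mathcal L_{a'})\,/\operatorname{rank}\varrho_{\mathsf A}. \tag{5}$$

Say $\mathsf A$ has two unsharp inputs $a,a'$. With $\mathcal H_0=\operatorname{supp}\tilde\varrho_{\mathsf A}$, we have $\tilde{\mathcal L}_a=\mathcal H_0\oplus\mathcal N$ and $\tilde{\mathcal L}_{a'}=\mathcal H_0\oplus\mathcal N'$ for non-zero $\mathcal N,\mathcal N'$.

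Enlarge $\tilde{\mathcal H}_{\mathsf A}$ by a sufficiently large direct summand carrying arbitrary projective measurements. Then conjugate the measurement for $a'$ by a unitary $U$ that fixes $\mathcal H_0$ pointwise. The cut-down is unchanged, so the new strategy locally simulates $\tilde S$ by (F1). It has $\mathcal L_{a'}=\mathcal H_0\oplus U\mathcal N'$.

We can arrange $U\mathcal N'\perp\mathcal N$, and we can arrange $U\mathcal N'\cap\mathcal N\ne0$. These choices give different values of (5), so at least one of them is not reducible to $\tilde S$. ∎

*Proof (of Theorem 3.3).* Sufficiency follows from Theorem 3.2(a). Conversely, self-testing a.t.r. implies self-testing a.t.l.s. by (3) and (F1). It also forces $\kappa<\infty$, because the strategy in Theorem 3.2(b) has behaviour $P$. ∎

### 3.3 Two Separations

**Example 3.4 (Linear Growth Is Necessary).** Let $\tilde\psi=\sqrt{1-t^2}\,|00\rangle+t\,|11\rangle$ with $0<t\le1/\sqrt2$. Give $\mathsf A$ two inputs, both measuring $\sigma_x$, and give $\mathsf B$ a trivial measurement. Then $\kappa=1/(\sqrt2\,t)$.

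In the strategy $S$, party $\mathsf A$ holds two qubits in the state $|00\rangle$ and measures $\sigma_x$ on the qubit named by the input. Let $W^a_{\mathsf A}$ send that qubit to $\tilde{\mathcal H}_{\mathsf A}$ and the other to $\mathcal R_{\mathsf A}$, and let $\mathsf B$ prepare $|0\rangle$. Then
$$d_{l.s.}\le\big\|\tilde\psi-|00\rangle\big\|\le1/\kappa .$$
On the other hand, $\tilde J^0\tilde\psi=\tilde J^1\tilde\psi$ while $\|J^0\psi-J^1\psi\|=1$. So $d_{red.}\ge1/2$, and the ratio of the errors is at least $\kappa/2$. This confirms the suspicion in [CHM22] that input dependence matters in the approximate case.

**Example 3.5 (A Self-Test That Is Only Operational).** Extend the ideal CHSH strategy of Section 5 by two further inputs for $\mathsf B$. On both, $\mathsf B$ measures the trine POVM $\frac23|v_k\rangle\langle v_k|$, where $v_1,v_2,v_3$ are real unit vectors at mutual angles $2\pi/3$. The construction with one trine is due to [BCK+25]; see also [Che26] for the uniqueness argument below.

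Let $S$ be a full-rank strategy with this behaviour. Outcomes of probability zero have zero effects. By Theorem 5.1 at $C=2\sqrt2$ and Lemma 2.1, we may take $\psi=\tilde\psi\otimes\eta$ with ideal CHSH measurements.

The effects of $\mathsf A$ span the real symmetric $2\times2$ matrices. So the behaviour forces each additional POVM to satisfy
$$\operatorname{tr}\big[E(k)\,\big(|v_k^\perp\rangle\langle v_k^\perp|\otimes\eta_{\mathsf B}\big)\big]=0 .$$
Since $\eta_{\mathsf B}$ has full rank, $E(k)=|v_k\rangle\langle v_k|\otimes N_k$. Normalisation and linear independence of the three projections give $N_k=\frac23\cdot1$.

Thus the behaviour self-tests the extended strategy a.t.l.s. Each of its realisations has two non-projective measurements for $\mathsf B$ in the cut-down. By Theorem 3.3, it self-tests no strategy a.t.r.

## 4 Assisted and Causal Simulation

This section proves the following theorem. Section 4.1 constructs a canonical strategy for any extremal behaviour, and Section 4.2 shows that assistance is of no use in simulating it.

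**Theorem 4.1 (Equivalence of the Modes of Self-Testing).** *For a quantum behaviour $P$, the following are equivalent:*

1. *$P$ self-tests some strategy a.t.l.s.*
2. *$P$ self-tests some strategy a.t.l.a.s.*
3. *$P$ is extremal and self-tests some strategy a.t.c.s.*

### 4.1 Indecomposable Ensembles

Consider the families $N=(N^a(y))$ of positive operators on a fixed space for which $\bar N=\sum_yN^a(y)$ is independent of $a$. They form a closed pointed convex cone. We call a POVM ensemble *indecomposable* if it spans an extreme ray of this cone.

This is a version of Arveson's purity for completely positive maps [Arv69]. The use of extremality to pass to a smaller model follows [PSZZ24].

**Lemma 4.2.** *Every extremal behaviour $P$ has a full-rank pure-state strategy in which both ensembles are indecomposable.*

*Proof.* Take a pure-state strategy for $P$ of least Schmidt rank, and cut it down. Write $E_{\mathsf A}=\sum_iN_i$ as a finite sum of non-zero elements of extreme rays. The numbers $p_i=\langle\psi,\bar N_i\psi\rangle$ are positive.

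Let $S_i$ be the strategy with state $p_i^{-1/2}\bar N_i^{1/2}\psi$, with ensemble $\bar N_i^{-1/2}N_i\bar N_i^{-1/2}$ on $\operatorname{supp}\bar N_i$ for $\mathsf A$, and with $E_{\mathsf B}$ unchanged. Its behaviour $P_i$ satisfies $\sum_ip_iP_i=P$, so $P_1=P$ by extremality.

By minimality, $\bar N_1$ is invertible. Conjugation by $\bar N_1^{-1/2}$ is then an automorphism of the cone, so $\mathsf A$'s ensemble in $S_1$ is indecomposable. Repeat the construction for $\mathsf B$, which leaves $\mathsf A$'s ensemble unchanged. ∎

### 4.2 Cancelling the Assistance

**Lemma 4.3 (Cancellation).** *Let $\tilde S$ be a full-rank pure-state strategy with indecomposable ensembles. Then $S\ge_{c.s.}\tilde S$ implies $S\ge_{l.s.}\tilde S$.*

*Proof.* By (F1) we may take $S$ full-rank. Apply $\Gamma_0:\mathcal P\to\mathcal K_{\mathsf A}\otimes\mathcal K_{\mathsf B}$ to $\psi$, and call the result $\varrho'$. The hypothesis says that $(\varrho',E_{\mathsf A}\otimes1,E_{\mathsf B}\otimes1)$ locally simulates $\tilde S$.

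Lemma 2.1, applied to its cut-down, gives isometries $I_{\mathsf P}:\tilde{\mathcal H}_{\mathsf P}\otimes\mathcal R_{\mathsf P}\to\mathcal H_{\mathsf P}\otimes\mathcal K_{\mathsf P}$ and a state $\omega$ such that
$$I^*_{\mathsf P}(E_{\mathsf P}\otimes1)I_{\mathsf P}=\tilde E_{\mathsf P}\otimes1,\qquad\varrho'=I\big(|\tilde\psi\rangle\langle\tilde\psi|\otimes\omega\big)I^*, \tag{6}$$
where $I=I_{\mathsf A}\otimes I_{\mathsf B}$.

Fix a party and drop its subscript. For $k\in\mathcal K$ and $r\in\mathcal R$, put
$$L_{k,r}=(1\otimes\langle k|)\,I\,(1\otimes|r\rangle):\ \tilde{\mathcal H}\to\mathcal H .$$
For a unit vector $r$, the families $L_{k,r}^*EL_{k,r}$ lie in the cone, and they sum to $\tilde E$ as $k$ runs over any orthonormal basis. By indecomposability, each is a multiple of $\tilde E$.

Polarise first in $k$ and then in $r$. For all $L,L'$ in the linear span $\mathcal M$ of the $L_{k,r}$, we obtain a scalar $(L,L')$ such that
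$$L^*E^a(y)L'=(L,L')\,\tilde E^a(y)\quad\text{for all }a,y .$$
Summing over $y$ gives $L^*L'=(L,L')\,1$. So this scalar is an inner product on $\mathcal M$, and $h\otimes L\mapsto Lh$ is an isometry $\tilde{\mathcal H}\otimes\mathcal M\to\mathcal H$. By (6) its range contains the local support of $\varrho$, so it is unitary.

Under this identification, $E=\tilde E\otimes1$ and
$$I(h\otimes r)=h\otimes\sum_kL_{k,r}\otimes k .$$
Thus each $I_{\mathsf P}$ acts as the identity on $\tilde{\mathcal H}_{\mathsf P}$. By (6), $\varrho$ is the tensor product of $|\tilde\psi\rangle\langle\tilde\psi|$ with a state on $\mathcal M_{\mathsf A}\otimes\mathcal M_{\mathsf B}$. Lemma 2.1 now gives $S\ge_{l.s.}\tilde S$. ∎

*Proof (of Theorem 4.1).* Statement 1 implies 2 by (F2), and 2 implies 3 by (F3).

Suppose that $P$ is extremal and self-tests $S^*$ a.t.c.s. Take $\tilde S$ from Lemma 4.2. Then $S^*\ge_{c.s.}\tilde S$, so $S^*\ge_{l.s.}\tilde S$ by Lemma 4.3. Hence $\tilde S\ge_{l.a.s.}S^*$ by (F2).

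For any $S$ with behaviour $P$, we now have $\tilde S\ge_{c.s.}S^*\ge_{c.s.}S$. Since $\tilde S$ is pure-state, (F2) gives $S\ge_{l.a.s.}\tilde S$. A second application of Lemma 4.3 gives $S\ge_{l.s.}\tilde S$. ∎

**Remark 4.4 (Extremality Is Not Enough).** It was also asked in [CHM22, Section 5.3] whether (F3) has a converse. It does not. Suppose $P$ self-tests a strategy a.t.l.a.s. and has a full-rank projective realisation. Lemma 2.1 shows that the strategy $\tilde S$ above is projective, so $P$ self-tests it a.t.r. However, Tavakoli et al. [TFR+21] found extremal behaviours, realised by projective measurements on a maximally entangled state, that self-test no strategy a.t.r.

## 5 The Optimal Robustness of the CHSH Game

We state the optimal bound and construct the simulating isometries in Section 5.1. Section 5.2 proves the trigonometric inequality on which the bound rests, and Section 5.3 proves tightness.

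### 5.1 The Bound and the Simulating Isometries

Let $a,b\in\{0,1\}$, let the outcomes be $\pm1$, and write $A_a,B_b$ for the observables. The CHSH value is $C=\sum_{a,b}(-1)^{ab}\langle A_a\otimes B_b\rangle$. The winning probability is $\frac12+\frac C8$, with quantum optimum $\omega^*=\cos^2(\pi/8)$.

Let $R(\phi)$ be the rotation of the plane by $\phi$, let $Z=\operatorname{diag}(1,-1)$, and put $O(\phi)=R(\phi)ZR(-\phi)$. For a $2\times2$ matrix $M$, write $|M\rangle=2^{-1/2}\sum_{j,k}M_{jk}|jk\rangle$. The ideal strategy $\tilde S$ is
$$\tilde\psi=|R(-\pi/8)\rangle,\qquad\tilde A_a=O(-a\pi/4),\qquad\tilde B_b=O(b\pi/4).$$
Define
$$c=\tfrac12\sin^2\tfrac\pi8=\frac{2-\sqrt2}8=0.0732\ldots,\qquad s=\frac{1-c}{2\sqrt2-2}=\frac{8+7\sqrt2}{16}=1.1187\ldots$$

**Theorem 5.1 (Optimal CHSH Bound).** *Every strategy $S$ with CHSH value $C$ satisfies*
$$F(S,\tilde S)^2\ \ge\ c+s\,(C-2)\ =\ 1-s\,(2\sqrt2-C).$$
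*For every $C\in[2,2\sqrt2]$, some strategy attains equality.*

**Corollary 5.2.** *Measure errors by $P_\diamond$, and consider the least $\varepsilon$ such that every strategy in a given class locally $\varepsilon$-simulates $\tilde S$.*

*(a) For the strategies that win with probability at least $\omega^*-\delta$, where $0\le\delta\le\omega^*-\frac34$, we have $\varepsilon^2=(4+7/\sqrt2)\,\delta$.*

*(b) For the strategies whose behaviour is $\delta$-close to that of $\tilde S$, we have $\varepsilon^2=(\frac72+2\sqrt2)\,\delta+O(\delta^2)$ as $\delta\to0$.*

The plan of reducing to qubit blocks and dephasing by an angle-dependent amount is due to Kaniewski [Kan16]. We combine it with input-dependent rotations that align each measurement exactly with the ideal one. The necessary estimate is the following.

**Lemma 5.3 (Technical Result for Theorem 5.1).** *Let $\alpha,\beta\in[-\pi/4,\pi/4]$ and $t\in\mathbb R$, and let $\mu$ be a probability distribution on $\{0,1\}^2$. Put $g_\alpha=\max\{-1,\min\{1,6\alpha\}\}$ and*
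$$\theta_{ab}=t+a\alpha+b\beta,\qquad\tilde\theta_{ab}=(a+b)\tfrac\pi4-\tfrac\pi8,\qquad C=\sum(-1)^{ab}\cos2\theta_{ab},$$
$$w_\pm=\tfrac14(1\pm g_\alpha)(1\pm g_\beta),\qquad h_\pm=\sum\mu_{ab}\cos(\theta_{ab}\mp\tilde\theta_{ab}).$$
*Then*
$$w_+h_+^2+w_-h_-^2\ \ge\ c+s\,(C-2). \tag{7}$$

*Proof (of the inequality in Theorem 5.1).* By (F1) we may take $S$ projective. By Jordan's lemma, after padding one-dimensional blocks, each local space is a direct sum of qubits. On these qubits, $A_a=O(-a\alpha)$ and $B_b=O(b\beta)$, with block-dependent angles $\alpha,\beta\in[0,\pi/2]$.

On a block of $\mathsf A$, put
$$p=\tfrac12\big(1+\min\{1,\ 6\alpha,\ 6(\tfrac\pi2-\alpha)\}\big),$$
and let $m=1$ if $\alpha>\pi/4$ and $m=0$ otherwise. Define $q$ and $n$ from $\beta$ in the same way. Set
$$W^a_{\mathsf A}=R(-\tfrac{a\pi}4)\Big(\sqrt p\;1\otimes|0\rangle+(-1)^{am}\sqrt{1-p}\;Z\otimes|1\rangle\Big)R(a\alpha),$$
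$$W^b_{\mathsf B}=R(\tfrac{b\pi}4)\Big(\sqrt q\;1\otimes|0\rangle+(-1)^{bn}\sqrt{1-q}\;Z\otimes|1\rangle\Big)R(-b\beta).$$
The residual spaces hold the new qubits and the block labels.

These isometries intertwine $A_a$ with $\tilde A_a$ and $B_b$ with $\tilde B_b$, so $r_x=(\langle\tilde\psi|\otimes1)W^x\psi$. Both $\|\sum\mu_xr_x\|^2$ and $C$ split as sums over pairs of blocks and over a basis of $\mathcal P$. By (2), it therefore suffices to prove
$$Q(v):=\Big\|\sum_x\mu_x(\langle\tilde\psi|\otimes1)W^xv\Big\|^2\ \ge\ c+s\,(C(v)-2) \tag{8}$$
for every $\mu$ and every unit vector $v$ in a single two-qubit block.

For $v=|M\rangle$, the $|jk\rangle$-component of $(\langle\tilde\psi|\otimes1)W^xv$ is the product of the corresponding coefficients in $W^a_{\mathsf A}$ and $W^b_{\mathsf B}$ with
$$\tfrac12\operatorname{tr}\big[R(-\tilde\theta_{ab})\,Z^jR(a\alpha)\,M\,R(b\beta)Z^k\big].$$
This trace vanishes when $M$ is a rotation and $j\ne k$, and when $M$ is a reflection and $j=k$. So $Q$ has no cross terms between the span of the rotations and the orthogonal span of the reflections. The CHSH operator preserves both spans. Both quadratic forms are real, so it suffices to check (8) for $M=R(t)$ and $M=ZR(t)$.

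For $M=R(t)$, put $\theta_{ab}=t+a\alpha+b\beta$. Then
$$Q=pq\Big(\sum\mu_{ab}\cos(\theta_{ab}-\tilde\theta_{ab})\Big)^2+(1-p)(1-q)\Big(\sum\mu_{ab}(-1)^{am+bn}\cos(\theta_{ab}+\tilde\theta_{ab})\Big)^2 .$$
For $M=ZR(t)$, put $\theta_{ab}=t-a\alpha+b\beta$. Then
$$Q=(1-p)q\Big(\sum\mu_{ab}(-1)^{am}\cos(\theta_{ab}-\tilde\theta_{ab})\Big)^2+p(1-q)\Big(\sum\mu_{ab}(-1)^{bn}\cos(\theta_{ab}+\tilde\theta_{ab})\Big)^2 .$$
In both cases $C(v)=\sum(-1)^{ab}\cos2\theta_{ab}$.

Two substitutions reduce these formulas to $m=n=0$. Upper signs refer to $M=R(t)$ and lower signs to $M=ZR(t)$.

- If $m=1$, put $\alpha'=\frac\pi2-\alpha$, $t'=-t-\beta$ and $b'=1-b$. Then $\theta_{ab}=\pm\frac{a\pi}2-\theta'_{ab'}$ and $\tilde\theta_{ab}=\frac{a\pi}2-\tilde\theta_{ab'}$.
- If $n=1$, put $\beta'=\frac\pi2-\beta$, $t'=-t\mp\alpha$ and $a'=1-a$. Then $\theta_{ab}=\frac{b\pi}2-\theta'_{a'b}$ and $\tilde\theta_{ab}=\frac{b\pi}2-\tilde\theta_{a'b}$.

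Each substitution permutes $\mu$, preserves $p$, $q$ and the formula for $C(v)$, and cancels the corresponding sign factors.

When $m=n=0$, the first case of (8) is Lemma 5.3. The second is Lemma 5.3 with $-\alpha$ in place of $\alpha$. ∎

### 5.2 The Trigonometric Inequality

*Proof (of Lemma 5.3).* The claim is invariant under exchanging the parties, under negating $(t,\alpha,\beta)$, and under $t\mapsto t+\pi$. So assume $\beta\ge|\alpha|$, which gives $g_\alpha+g_\beta\ge0$. Put $G=g_\alpha g_\beta$ and
$$u_1=-t,\qquad u_2=t+\alpha,\qquad u_3=t+\beta,\qquad z=u_1+u_2+u_3=t+\alpha+\beta .$$
Then $h_\pm$ is a convex combination of the three numbers $\cos(u_i\mp\frac\pi8)$ and of $\sin(\frac\pi8\pm z)$. Moreover,
$$C=2+2D,\qquad\text{where }D=\sin^2z-\sum_i\sin^2u_i .$$
We may assume that the right side $c+2sD$ of (7) is positive. Then $D>-0.033$.

**Range of the angles.** Shift $t$ so that $|u_1-u_3|\le\pi$. We have
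$$C/2=\cos\beta\cos(u_1-u_3)+\sin\beta\sin(z+u_2).$$
If $|u_1-u_3|>\beta+\frac\pi4$, this is at most $\sin(\frac\pi4-\beta)+\sin\beta\le2\sin\frac\pi8<0.77$, a contradiction. Since $u_1+u_3=\beta$ and $u_2=\alpha-u_1$, it follows that
$$u_1,u_3\in[-\tfrac\pi8,\tfrac{3\pi}8],\qquad u_2\in[-\tfrac{5\pi}8,\tfrac{3\pi}8],\qquad z=u_2+\beta\le\tfrac{5\pi}8. \tag{9}$$

**A bound on $D$.** We also have
$$C/2=\cos(\beta-\alpha)\cos(u_2+u_3)+\sin(\alpha+\beta)\sin(u_2+u_3)\le\sqrt{1+\sin2\alpha\sin2\beta},$$
so
$$2D\le\sin2\alpha\sin2\beta. \tag{10}$$
Concavity of the sine gives $|\sin2\alpha|\ge|g_\alpha|\sin\frac13$, and likewise for $\beta$. Since $s\sin^2\frac13>0.11>c$, we conclude that
$$2sD\le cG\quad\text{if }\alpha\le0. \tag{11}$$

**Case 1: $z\ge\pi/8$.** Here $u_2=z-\beta\ge-\frac\pi8$. By (9), the numbers $t_i=u_i-\frac\pi8$ for $i\le3$ and $t_4=\frac{3\pi}8-z$ lie in $[-\frac\pi4,\frac\pi4]$. They sum to zero, and
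$$h_+\ge\min_i\cos t_i\ge1/\sqrt2 .$$

*Suppose $\alpha\le0$.* Then $w_+h_+^2\ge\frac18(1+G)\ge c(1+G)$, and (11) gives (7).

*Suppose $0\le\alpha\le\frac16$.* Then $w_+\ge\frac14(1+3G)$, $\sin2\alpha\le g_\alpha/3$ and $\sin2\beta\le g_\beta$. By (10) and $s<\frac98$,
$$c+2sD\le c+\tfrac s3G\le\tfrac18(1+3G)\le w_+h_+^2 .$$

*Suppose $\alpha\ge\frac16$.* Then $w_+=1$, so it suffices to show $\sin^2t_i\le s(2\sqrt2-C)$ for each $i$. Since $C=\sum_j\cos(\frac\pi4+2t_j)$ and $\sum_jt_j=0$,
$$2\sqrt2-C=\sum_j\varphi(t_j),\qquad\text{where }\varphi(r)=\sqrt2\sin^2r-\frac{2r-\sin2r}{\sqrt2}.$$
For $r\le0$ we have $\varphi(r)\ge\sqrt2\sin^2r$. For $0\le r\le\frac\pi4$ we have
$$2r-\sin2r\le\tfrac43r^3\le\tfrac{\pi^3}{24}\sin^2r,$$
which gives $\varphi(r)\ge\frac12\sin^2r$. All terms are therefore non-negative, and the claim follows when $t_i\le0$.

If $t_i>0$, the absolute values of the negative $t_j$ sum to at least $t_i$, and there are at most three of them. Subadditivity of the sine and the Cauchy–Schwarz inequality give $\sum_{t_j<0}\sin^2t_j\ge\frac13\sin^2t_i$. The claim follows because $s(\frac12+\frac{\sqrt2}3)>1$.

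**Case 2: $z<\pi/8$.** We first show that
$$h_\pm\ge\sin(\tfrac\pi8\pm z)\ge0. \tag{12}$$

If $z\ge0$, then $\sin^2u_i<\sin^2z+0.033<\frac12$, so $|u_i|<\frac\pi4$ by (9). Also $u_i\ge z-\frac\pi4$, by (9) and $u_2=z-\beta$. Hence $|u_i\mp\frac\pi8|\le\frac{3\pi}8\mp z$, which gives (12).

If $z<0$, then $u_1=\alpha+\beta+|z|$ lies in $[|z|,\frac{3\pi}8]$. Therefore
$$\sin^2u_2+\sin^2u_3\le-D<0.033<\sin^2\tfrac\pi{16}.$$
So $|u_2|,|u_3|<\frac\pi{16}$, and $u_1+|z|=-(u_2+u_3)<\frac\pi8$. All of $|u_i|$ and $|z|$ are then below $\frac\pi8$, which again gives (12).

Now insert
$$\sin^2(\tfrac\pi8\pm z)=2c+\frac{\sin^2z}{\sqrt2}\pm\frac{\sin2z}{2\sqrt2}.$$
By (12), the left side of (7) is at least $c+\Delta$, where
$$\Delta=cG+\frac{(1+G)\sin^2z}{2\sqrt2}+\frac{(g_\alpha+g_\beta)\sin2z}{4\sqrt2}.$$
It remains to show $\Delta\ge2sD$.

*Suppose $z\ge0$ and $\alpha\le0$.* Then $\Delta\ge cG$, and (11) applies.

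*Suppose $z\ge0$ and $0\le\alpha\le\frac16$.* We have $D\le\sin^2z$, and also
$$D\le\sin^2z-\sin^2u_3=\sin\alpha\,\sin(2z-\alpha)\le\alpha\sin2z .$$
Since $g_\alpha+g_\beta\ge12\alpha$,
$$\Delta\ge\frac{\sin^2z+6\alpha\sin2z}{2\sqrt2}\ge\frac7{2\sqrt2}\max\{D,0\}\ge2sD .$$

*Suppose $z\ge0$ and $\alpha\ge\frac16$.* Then $g_\alpha=g_\beta=1$. As $\cos z\ge(1+\sqrt2)\sin z$,
$$\Delta\ge\frac{\sin^2z+\sin z\cos z}{\sqrt2}\ge(1+\sqrt2)\sin^2z\ge2sD .$$

*Suppose $z<0$.* We have $g_\alpha+g_\beta\le6(\alpha+\beta)\le3\pi\sin(\alpha+\beta)$, so
$$\sin^2u_1-\sin^2z=\sin(\alpha+\beta)\sin(u_1+|z|)\ge\frac{(g_\alpha+g_\beta)\sin2|z|}{3\pi}. \tag{13}$$
If $\alpha\le0$, then
$$\sin^2u_2+\sin^2u_3=1-\cos(u_2+u_3)\cos(\beta-\alpha)\ge\cos(\beta+\alpha)-\cos(\beta-\alpha)=-2\sin\alpha\sin\beta .$$
The last expression is at least $2|G|\sin^2\frac16$, and $4s\sin^2\frac16>0.12>c$. Hence
$$2s(\sin^2u_2+\sin^2u_3)\ge-cG, \tag{14}$$
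which holds trivially for $\alpha\ge0$ as well. Since $\frac{2s}{3\pi}>\frac1{4\sqrt2}$, (13) and (14) give
$$2sD\le cG-\frac{(g_\alpha+g_\beta)\sin2|z|}{4\sqrt2}\le\Delta .$$
This covers all cases. ∎

### 5.3 Tightness

*Proof (of tightness in Theorem 5.1).* Let $S_p$ play $\tilde S$ with probability $1-p$. With probability $p$, let it use an extra local dimension on which both parties always answer $+1$. Its CHSH value is $C=2\sqrt2-p(2\sqrt2-2)$.

The purifying system records which branch occurred, so the two branches contribute orthogonally to $r_{11}$ for any choice of isometries. The ideal probability of $(+1,+1)$ on input $(1,1)$ is $c$. Taking $\mu$ concentrated on this input in (2) gives
$$F(S_p,\tilde S)^2\le(1-p)+pc=c+s\,(C-2). \tag{15}$$
As $p$ ranges over $[0,1]$, $C$ ranges over $[2,2\sqrt2]$. ∎

*Proof (of Corollary 5.2).* Part (a) is Theorem 5.1, since $8s=4+7/\sqrt2$.

For (b), write $\delta=\sin\vartheta$. On each input, the distribution of winning and losing has fidelity at least $\cos\vartheta$ with the ideal one. So the winning probability is at least
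$$\cos^2(\tfrac\pi8+\vartheta)=\omega^*-\delta/\sqrt2+O(\delta^2).$$
Part (a) gives the upper bound, with coefficient $8s/\sqrt2=\frac72+2\sqrt2$.

For the lower bound, let both parties output a shared uniform sign with probability $p$. Otherwise let them use the state $|R(-\frac\pi8-\gamma)\rangle$ with $\alpha=\beta=\frac\pi4+2\gamma$. They win with probability $(1-p)\cos^2(\frac\pi8-3\gamma)$ on input $(1,1)$, and with probability $(1-p)\cos^2(\frac\pi8+\gamma)+p$ on the other inputs.

By the implicit function theorem, these probabilities agree for a smooth choice $\gamma=O(p)$. Their common value is
$$\cos^2(\tfrac\pi8+\vartheta):=\omega^*-p\,(\omega^*-\tfrac34)+O(p^2).$$
Each output distribution is invariant under flipping both signs, so its fidelity with the ideal one is exactly $\cos\vartheta$. By joint concavity of the fidelity, the behaviours are at distance $\delta=\sin\vartheta$, and every small $\delta$ arises in this way. The argument for (15) gives
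$$1-F^2\ge p(1-c)=8s\,p\,(\omega^*-\tfrac34)=\frac{8s}{\sqrt2}\,\delta+O(\delta^2).$$
This matches the upper bound. ∎

**Remark 5.4 (The Conventional Error).** The ideal CHSH strategy has $\kappa=1$. Theorems 3.2 and 5.1 therefore give $d_{red.}(S,\tilde S)\le7.8\sqrt{2\sqrt2-C}$ for every projective strategy $S$.

## 6 Conclusions

We have found the exact condition under which operational and conventional self-testing agree, and shown that their errors are then linearly related. Allowing assistance produces no new self-testing behaviours, and causal simulation produces new ones only among non-extremal behaviours. For the CHSH game, the optimal operational error has a closed form, attained by mixing the ideal strategy with a deterministic one.

Three questions remain. Corollary 5.2(b) determines only the leading order in $\delta$. Theorem 5.1 does not determine the optimal CHSH bound for input-independent isometries, or for extraction of the state alone. Finally, we have no description of the non-extremal behaviours that self-test according to causal simulation.
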